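\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Regular Neighbourhoods over Polycyclic Groups of All Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every finitely presented group, the family of all almost invariant subsets over virtually polycyclic subgroups has an algebraic regular neighbourhood. The Hirsch lengths may be prescribed arbitrarily, and nothing is assumed about splittings over smaller subgroups. This answers a question of Scott and Swarup. The result holds more generally over subgroup separable groups, and the number of edges is bounded linearly in terms of a presentation. In the polycyclic case, when all lengths up to a given bound are allowed, we classify the enclosing vertices. Examples show that neither finite presentability nor separability can be omitted.
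\end{abstract}

\section*{Introduction}

The subject of this article is the canonical decomposition of a finitely presented group $G$ which Scott and Swarup \cite{SS} modelled on the characteristic submanifold of a Haken $3$-manifold. In their theory, immersed annuli and tori become almost invariant subsets of $G$ over virtually polycyclic (VPC) subgroups, and the characteristic submanifold becomes the regular neighbourhood of a family of such subsets. Finite families always have regular neighbourhoods, and the difficulty lies with infinite ones.

Their main theorem \cite[Theorems 10.1 and 12.3]{SS} assumes that $G$ is one-ended and does not split over a VPC group of (Hirsch) length less than $n$. It asserts that the almost invariant sets over VPC groups of length $n$ have a regular neighbourhood, and that each enclosing vertex is isolated, is of VPC-by-Fuchsian type, or carries the commensuriser of a VPC group. In sections 13 and 14 of \cite{SS}, sets over longer groups are added, but only those which cross no set over a shorter group. This is done for two successive lengths, or for virtually abelian groups.

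Guirardel and Levitt \cite{GL1} later identified the decomposition for a single length with a subdivision of a tree of cylinders, again excluding splittings over shorter groups. Relative versions of the theory, together with corrections to \cite{SS}, appear in \cite{SS2}. JSJ deformation spaces and compatibility JSJ trees exist without such a hypothesis \cite{FP}\cite{GL2}, but they are defined in terms of splittings only. For almost invariant sets, it is left open at the end of section 11 of \cite{SS} whether all the sets over $\Z$ and $\Z\times\Z$ have a regular neighbourhood, even for certain graph manifold groups. As far as we know, this has remained open.

We remove the hypothesis altogether. Our results are as follows.

\begin{itemize}
\item Let $G$ be any finitely presented group. Let $\A$ be any family of finitely generated, subgroup separable (LERF) subgroups which is closed under conjugation and passage to subgroups of finite index. Then the family of all almost invariant sets over members of $\A$ has a regular neighbourhood (Theorem \ref{existence}). Thus $\A$ may consist of the VPC subgroups with lengths in any given set, bounded or not. It may also contain free groups and surface groups.

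\item If $G$ is presented with $p$ generators and $q$ relators of length at most $3$, this regular neighbourhood has at most $10p+66q+76$ edges, whatever $\A$ is.

\item For the VPC groups of length at most $n$, where $n\le\infty$, the three types of enclosing vertex persist, once commensurability classes are replaced by larger classes which we call clusters (Theorem \ref{structure}). Some such change is unavoidable (Example \ref{raag}).

\item Existence fails for finitely generated groups, even for two-ended subgroups of a one-ended group (Example \ref{fg}). It also fails if subgroup separability is weakened to residual finiteness (Example \ref{rf}).
\end{itemize}

In \cite{SS}, existence is deduced from an analysis of how almost invariant sets can cross. We work in the opposite order. Each cross-connected component defines a partition of $G$, and apart from finitely many orbits of branched pieces, the frontiers of these partitions are tracks in the sense of Dunwoody \cite{D1}. The usual count gives finitely many orbits of tracks. The new point is that at most five components can share a track. To prove this, we use separability to delete a sparse periodic family of tracks from the coboundary of an almost invariant set, and we show that the resulting set crosses members of two different components.

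Several other ingredients have earlier sources. The use of pretrees comes from Bowditch \cite{B1}. Our standard representatives are a variant of those in section 4 of \cite{SS} and of the very good position of \cite{NSSS}. Proposition \ref{crossing} adapts arguments from section 13 of \cite{SS}. Recognising Fuchsian vertices through a convergence action on a circle follows Dunwoody and Swenson \cite{DS} and Bowditch \cite{B2}; see also \cite{SS2}.

Sections \ref{prelim} and \ref{position} deal with arbitrary families of almost invariant sets, and section \ref{tracks} proves existence. Sections \ref{coends} to \ref{alllengths} describe the vertices in the VPC case. The examples are in section \ref{examples}, and section \ref{extensions} records the limits of the method.

\section{Preliminaries}\label{prelim}

Let $G$ be a finitely generated group, regarded as the vertex set of a Cayley graph on which it acts on the left. For $X\subset G$, we write $X^*$ for the complement and $N_r(X)$ for the $r$-neighbourhood. We write $\delta X$ for the set of edges with exactly one end in $X$, and $\partial X$ for the set of their endpoints. The symbol $X^{(*)}$ means $X$ or $X^*$, and $+$ denotes symmetric difference.

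A set of vertices or edges is \emph{$H$-finite} if it lies in some $N_r(H)$. A set which is $H$-finite and $K$-finite is $(H\cap K)$-finite. Elements of the commensuriser of $H$ preserve $H$-finiteness. If $H$ has infinite index in $G$, a set containing arbitrarily large balls is $H$-infinite.

A set $X$ is \emph{almost invariant over $H$} if $HX=X$ and $\delta X$ is $H$-finite. It is \emph{nontrivial} if $X$ and $X^*$ are $H$-infinite, or equivalently if both contain arbitrarily large balls. Unless we say otherwise, almost invariant sets are nontrivial and are over finitely generated subgroups.

Let $X$ and $Y$ be almost invariant over $H$ and $K$. We write $X\le Y$ if $X\subset N_r(Y)$ for some $r$, that is, if $X\cap Y^*$ is $K$-finite. This implies $Y^*\le X^*$, because every point of $Y^*$ is within a bounded distance of a point outside $N_r(Y)$. Hence a \emph{corner} $X^{(*)}\cap Y^{(*)}$ is $H$-finite if and only if it is $K$-finite \cite{Sc}. Such a corner is \emph{small}.

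The sets $X$ and $Y$ are \emph{equivalent} if $X\le Y\le X$, and $X<Y$ means that $X\le Y$ without equivalence. They \emph{cross} if no corner is small. An almost invariant set taken up to equivalence and complementation is a \emph{wall}. Two distinct walls which do not cross have exactly one small corner.

Let $\F$ be a $G$-invariant family of equivalence classes of almost invariant sets, closed under complementation. Crossing generates an equivalence relation on its walls, whose classes are the \emph{cross-connected components} (CCC's). Let $P$ be the set of CCC's. We write $X\in C$ if the wall of $X$ belongs to $C$.

Let $X\in C$ and $D\ne C$. Each $Y\in D$ satisfies exactly one of $Y^{(*)}<X$ and $Y^{(*)}<X^*$, and sets which cross satisfy the same one. We say accordingly that $D$ \emph{lies in} $X$ or in $X^*$. The uniqueness of the small corner shows that, for $X\in C$ and $Y\in D$,
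\begin{equation}\label{order}
X<Y\iff D\text{ lies in }X^*\text{ and }C\text{ lies in }Y.
\end{equation}
We say that $X$ \emph{separates} two CCC's if one lies in $X$ and the other in $X^*$, and then that $C$ is \emph{between} them. A \emph{branch at $C$} is a maximal subset of $P-\{C\}$ no two members of which have $C$ between them. We have
\begin{equation}\label{between}
C\text{ is between }D\text{ and }E\ \Longrightarrow\ C\text{ and }E\text{ are in one branch at }D.
\end{equation}
For let $E$ lie in $X\in C$ and $D$ in $X^*$. If $C$ lies in $Y\in D$, then $X<Y$, so that $E$ lies in $Y$.

It follows that $P$ is a pretree. It is \emph{discrete} if only finitely many elements are between any two. A discrete pretree is the set of $V_0$-vertices of a canonical bipartite tree $T$ with the same betweenness relation, whose $V_1$-vertices have valence at least two \cite{B1}\cite[section 3]{SS}. The edges of $T$ at $C$ correspond to the branches at $C$.

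\begin{definition}
The family $\F$ \emph{has a regular neighbourhood} if $P$ is discrete. The regular neighbourhood $\Gamma(\F:G)$ is then the graph of groups $G\backslash T$.
\end{definition}

This is the construction of \cite{SS}, phrased in terms of equivalence classes as in \cite{GL1}. It is invariant under every automorphism of $G$ which preserves $\F$. If $P$ has at most one element, it is a single vertex.

The next lemma is standard; compare \cite[Lemmas 3.1 and 5.1]{SS}.

\begin{lemma}\label{uniform}
Let $U,X\in\F$.
\begin{enumerate}
\item The set $\{g:gU^{(*)}<X\}$ lies in a bounded neighbourhood of $X$.
\item Only finitely many translates of $U$ separate two given CCC's.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $r$ such that $gU<X$ implies $gU\subset N_r(X)$. Let $U$ be over $K$ and $X$ over $H$. Choose connected sets $A=N_s(K)\supset\partial U$ and $B=N_s(H)\supset\partial X$. If $gA$ and $B$ are disjoint, the side of $gU$ missing $B$ and the side of $X$ missing $gA$ form a corner with empty coboundary. This corner is empty, so if $gU<X$ it is $gU\cap X^*$. The remaining $g$ form finitely many double cosets $HgK$, and one value of $r$ serves for each double coset. The same applies to $U^*$, and part 1) follows.

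For part 2), take $X$ and $Y$ in the given CCC's. Choose a point on each side of $X$ and of $Y$, far from the opposite side. By the first paragraph, a translate of $U$ which separates the CCC's separates two of these four points. So its coboundary meets a fixed finite connected subgraph. Each edge belongs to the coboundaries of only finitely many translates of $U$.
\end{proof}

\begin{lemma}\label{axis}
Suppose that $P$ has more than one element, and let $S$ be a finite generating set of $G$. There are $h\in S\cup S^2$, a CCC $O$, and $U\in O$ such that the CCC's $h^kO$ are distinct, and $h^kO$ lies in $h^jU$ for $k>j$ and in $h^jU^*$ for $k<j$.
\end{lemma}

\begin{proof}
Start with any $O$ and any $U\in O$. We claim that some translate of $O$ lies in $U$. Otherwise, by Lemma \ref{uniform}, every $g$ far from $U^*$ fixes $O$. Such $g$ include a ball of radius $1$, so $G$ fixes $O$. Choose $X$ in another CCC so that $O$ lies in $X$. Then $gU^{(*)}<X$ for all $g$, contrary to Lemma \ref{uniform}. This proves the claim, and the same applies to $U^*$.

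Give the orbit of $O$ the betweenness relation defined using only translates of $U$. This is a pretree, and it is discrete by Lemma \ref{uniform}. By the claim, the associated tree has no vertex of valence less than two. As $G$ is transitive on its $V_0$-vertices, $G$ has no fixed point. By Serre's lemma \cite[I.6.5]{Se}, some $h\in S\cup S^2$ has an axis.

After translating $O$ and $U$, and complementing $U$ if needed, we can assume that $hO$ lies in $U$ and $h^{-1}O$ in $U^*$. Then $hU<U$ by (\ref{order}), and the assertions follow by induction.
\end{proof}

\section{Algebraic Regular Neighbourhoods: Standard Position}\label{position}

In this section $P$ has more than one element. We fix $h$, $O$ and $U$ as in Lemma \ref{axis}, and add $h$ to the generating set.

For $C\in P$ and $g\in G$, let $\pi_C(g)$ be the branch at $C$ containing $gO$ if $gO\ne C$, and the branch containing $ghO$ if $gO=C$. This definition is $G$-equivariant. The fibres of $\pi_C$ are the \emph{parts} of $C$. For $X\in C$, let $\widehat X$ be the union of the parts whose branches lie in $X$.

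\begin{lemma}\label{standard}
Let $C$ and $D$ be distinct CCC's, let $X\in C$ be over $H$, and let $Y\in D$.
\begin{enumerate}
\item $\widehat X$ is almost invariant over $H$ and is equivalent to $X$.
\item For every $g$, we have $D\in\pi_C(g)$ or $C\in\pi_D(g)$.
\item If $C$ lies in $Y^*$, then $D\in\pi_C(g)$ for all $g\in\widehat Y$. In particular, the part belonging to any branch contains arbitrarily large balls.
\item If $X<Y$, then $\widehat X\subset\widehat Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\widehat X$ is $H$-invariant. By Lemma \ref{uniform}, applied to $U$ and $hU$, it lies in a bounded neighbourhood of $X$, and its complement lies in one of $X^*$. So $X+\widehat X$ is $H$-finite, which proves 1).

Part 2) is clear if $gO$ is $C$ or $D$, and otherwise follows from (\ref{between}). In 3) we have $C\notin\pi_D(g)$, so 2) applies. In 4), it follows from (\ref{order}) and 3) that $\pi_D$ sends $\widehat X$ to the branch containing $C$, and this branch lies in $Y$.
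\end{proof}

We call $\widehat X$ \emph{standard}. Until the end of section \ref{tracks}, elements of CCC's are represented by standard sets. A \emph{ray} is a path $g,gh,gh^2,\dots$ or $g,gh^{-1},gh^{-2},\dots$ in the Cayley graph. Rays will be our means of showing that corners are not small.

\begin{lemma}\label{rays}
Let $X\in C$ be over $H$, and let $g\in G$.
\begin{enumerate}
\item A ray has only finitely many vertices in any $H$-finite set.
\item The set $\{k\in\Z:gh^k\in X\}$ and its complement are intervals. So every point of $X$ is the start of a ray contained in $X$.
\item If $Y\in D\ne C$ and $X<Y$, then $Y-X$ contains a ray.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We show that the cosets $Hgh^k$ are distinct. If not, some $h^m$ with $m>0$ fixes $C'=g^{-1}C$. Then $C'$ is none of the $h^kO$. If $C'$ lies in $U$, all the sets $h^{mk}U$ with $k\ge0$ separate it from $h^{-1}O$. If $C'$ lies in $U^*$, those with $k\le0$ separate it from $hO$. Either case contradicts Lemma \ref{uniform}.

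2) Otherwise there are $a<b<c$ such that $gh^b$ is on one side of $X$ while $gh^a$ and $gh^c$ are on the other. If one of these indices $k$ has $gh^kO=C$, increase it by $1$. This changes no sides, so still $a<b<c$. By (\ref{between}), both $gh^aO$ and $gh^cO$ are in the branch at $gh^bO$ which contains $C$. But $gh^bU$ separates them.

3) Suppose not. Let $m$ be the number of translates of $U$ which separate $C$ and $D$, and let $g\in Y-X$. By 2), the $k$ with $gh^k\in Y-X$ form a finite interval, and $gh^k$ is in $X$ on one side of this interval and in $Y^*$ on the other. Thus, for $k$ in the interval with $E=gh^kO\ne C,D$, there are $a$ and $c$ on opposite sides of $k$ such that $C$ is between $E$ and $gh^aO$, and $D$ is between $E$ and $gh^cO$. By (\ref{between}), $gh^kU$ separates $C$ and $D$.

Hence the interval has at most $m+2$ elements. So $Y\subset N_{m+2}(X)$, which contradicts $X<Y$.
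\end{proof}

We say that $C$ \emph{cuts} an edge if the ends of the edge are in different parts of $C$.

\begin{proposition}\label{criterion}
If each edge is cut by only finitely many CCC's, then $P$ is discrete. Whenever $P$ is discrete, $T$ is a minimal $G$-tree, and so $G\backslash T$ is finite.
\end{proposition}

\begin{proof}
Given $D\ne E$, choose $Y\in D$ with $E$ lying in $Y^*$, and choose $g\in Y$. Choose $g'$ in the same way with $D$ and $E$ interchanged. If $C$ is between $D$ and $E$, then (\ref{between}) and Lemma \ref{standard} give $D\in\pi_C(g)$ and $E\in\pi_C(g')$. So $C$ cuts an edge of a fixed path from $g$ to $g'$. This proves the first statement.

If $P$ is discrete, $O$ is on the axis of $h$ in $T$, so every invariant subtree contains the orbit of $O$. By Lemma \ref{standard}, this orbit meets every branch at every CCC. Each CCC has at least two branches, so the convex hull of the orbit is $T$.
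\end{proof}

\begin{remark}
If $b$ is a branch at $C$, the set $\{g:gO\in b\}$ is contained in one side of each standard $X\in C$. Thus the vertex $C$ encloses $X$ in the sense of \cite{SS}.
\end{remark}

\section{Algebraic Regular Neighbourhoods: Existence}\label{tracks}

A group is \emph{subgroup separable} if each of its finitely generated subgroups is an intersection of subgroups of finite index. VPC groups have this property \cite{Ma}.

\begin{theorem}\label{existence}
Let $G$ have a presentation with $p$ generators and $q$ relators of length at most $3$. Let $\A$ be a family of finitely generated, subgroup separable subgroups of $G$, closed under conjugation and passage to subgroups of finite index. Let $\F$ consist of the equivalence classes of all nontrivial almost invariant subsets of $G$ over members of $\A$.

Then $\F$ has a regular neighbourhood. It is a minimal graph of groups with at most $10p+66q+76$ edges.
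\end{theorem}

The proof occupies this section. We can assume that $P$ has more than one element. Adding the element $h$ of Lemma \ref{axis} to the presentation costs at most one generator and one relator of length $3$.

Let $\Lambda$ be the simplicial complex obtained from the Cayley graph, taken without loops or multiple edges, by attaching a triangle along each relator loop through three distinct vertices. It is simply connected and locally finite, with at most $p+1$ orbits of edges and $q+1$ orbits of triangles. A set of edges which contains an even number of edges of each triangle is the coboundary of a subset of $G$, and this subset is unique up to complementation.

A triangle is \emph{singular for $C$} if its vertices are in three different parts of $C$. By Lemma \ref{standard}, if $C\ne D$ then $G$ is the union of one part of $C$ and one part of $D$. So a triangle is singular for at most one CCC.

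Among the edges cut by $C$, consider the equivalence relation generated by lying in a common triangle which is not singular for $C$. Its classes are the \emph{pieces} of $C$. All edges of a piece join the same two parts. Hence, for $X\in C$, the set $\delta X$ is a union of pieces, and every piece lies in some such $\delta X$. If $X$ is over $H$, then $H$ permutes the pieces in $\delta X$, and the stabiliser $H_t$ of a piece $t$ has finitely many orbits on $t$. As $t$ is connected through triangles, $H_t$ is finitely generated.

A piece of $C$ is a \emph{track} if none of its edges lies in a triangle singular for $C$. A track contains no edge or two edges of each triangle, so it is a coboundary. Note that a track is just a set of edges, and may belong to several CCC's.

\begin{lemma}\label{five}
A set of edges is a track of at most five CCC's.
\end{lemma}

\begin{proof}
Suppose that $t=\delta Z$ is a track of six CCC's. Fix an edge $uv$ of $t$ with $u\in Z$. In each of the six CCC's, choose a set containing $u$ but not $v$. Its coboundary contains $t$. By Lemma \ref{standard}, any two of these sets have an empty corner, which cannot contain $u$ or $v$. So we can number them so that $X_1\subset\dots\subset X_6$.

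By Lemma \ref{rays}, there are rays $\rho_0\subset X_1$ starting at $u$, $\rho_6\subset X_6^*$ starting at $v$, and $\rho_i\subset X_{i+1}-X_i$ for $i=1,3,5$. None of them contains an edge of any $\delta X_j$. So each lies in $Z$ or in $Z^*$, with $\rho_0\subset Z$ and $\rho_6\subset Z^*$.

Choose $a<b$ in $\{1,3,5\}$ such that $\rho_a$ and $\rho_b$ are on the same side of $Z$. Put $X=X_1$ if they are in $Z$, and $X=X_6$ if they are in $Z^*$. In both cases
\[
\rho_a,\rho_b\subset X+Z,\qquad \rho_0,\rho_6\subset (X+Z)^*.
\]
The set $X+Z$ need not be almost invariant, so we approximate it.

Let $X$ be over $H\in\A$, and let $\Omega$ be a finite connected subgraph containing the starting points of these four rays. Let $k_1t,\dots,k_lt$ be the $H$-translates of $t$, other than $t$, which contain an edge of $\Omega$. By separability, there is a subgroup $H'$ of finite index in $H$ which contains $H_t$ and none of the $k_i$. Then $H't$ and $t$ contain the same edges of $\Omega$.

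As $H't$ is a disjoint union of tracks in $\delta X$, there is a set $Y$ with
\[
\delta Y=\delta X-H't.
\]
After complementing, we can assume that $Y$ agrees with $X+Z$ on $\Omega$. No edge of the four rays is in $\delta Y$, so $\rho_a,\rho_b\subset Y$ and $\rho_0,\rho_6\subset Y^*$. A subgroup of index at most $2$ in $H'$ preserves $Y$. Thus $Y$ is almost invariant over a member of $\A$, and it is nontrivial by Lemma \ref{rays}. So $Y$ represents an element of $\F$.

For $j=a+1$ and $j=a+2$, the set $X_j$ contains $\rho_0$ and $\rho_a$ and is disjoint from $\rho_b$ and $\rho_6$. Each corner of $Y$ and $X_j$ therefore contains a ray, and is not small. So $Y$ crosses both $X_{a+1}$ and $X_{a+2}$, although they belong to different CCC's. This is a contradiction.
\end{proof}

The next lemma is the counting argument of Kneser and Dunwoody \cite{D1}.

\begin{lemma}\label{count}
There are at most $6(q+1)+(p+1)$ orbits of tracks.
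\end{lemma}

\begin{proof}
The CCC's cutting an oriented edge $xy$ are linearly ordered: choose in each a set containing $x$ but not $y$, and order these sets by inclusion. By Lemma \ref{standard}, $C$ precedes $D$ if and only if $D\in\pi_C(y)$, and if and only if $C\in\pi_D(x)$.

Suppose that $xyz$ is a triangle, and that $C$ cuts $xy$ and $xz$ but not $yz$. We say that $C$ \emph{cuts off} $x$. As $\pi_C(y)=\pi_C(z)$, the CCC's cutting off $x$ occur in the same order along $xy$ and $xz$. If $D$ cuts off $y$, then $C$ precedes $D$ along $xy$. For otherwise $D\in\pi_C(x)$ and $C\in\pi_D(y)$, and part 2) of Lemma \ref{standard} fails at $z$.

Take any finite union $\mathcal P$ of orbits of pairs $(C,t)$, where $t$ is a track of $C$. Each edge belongs to only finitely many pairs of $\mathcal P$. Call a pair \emph{extreme} if, in some triangle, it is the first or last of the pairs of $\mathcal P$ which meet that triangle and cut off a given vertex. There are at most $6(q+1)$ orbits of extreme pairs. At most $p+1$ orbits of tracks consist of an edge lying in no triangle. It suffices to show that every other track $t=\delta Z$ occurring in $\mathcal P$ occurs in an extreme pair.

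Orient the edges of $t$ from $Z$ to $Z^*$. Among the pairs of $\mathcal P$ with track $t$, let $(C,t)$ be the last along one chosen edge. Suppose that it is not extreme. In each triangle meeting $t$, it then has the same immediate successor in $\mathcal P$ along both edges of $t$. As $t$ is connected through triangles, a single pair $(C',t')$ is its successor along every edge of $t$. So $t\subset t'$. Now $t'$ is also connected through triangles, and a triangle meeting $t$ has no edge in $t'-t$. Hence $t'=t$, contrary to the choice of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Consider the pairs $(C,t)$, where $t$ is a piece of $C$. If $t$ is not a track of $C$, the pair is determined by a singular triangle and one of its edges. Together with the two lemmas, this shows that the number of orbits of pairs is at most
\[
3(q+1)+5\bigl(6(q+1)+(p+1)\bigr)=5p+33q+38.
\]
The stabiliser of $(C,t)$ has finitely many orbits on $t$, and edges of $\Lambda$ have finite stabilisers. So each edge is cut by only finitely many CCC's. By Proposition \ref{criterion}, $P$ is discrete and $T$ is minimal.

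An edge of $T$ is determined by a CCC $C$ and one of its parts. Some piece of $C$ joins this part to another, and each piece joins only two parts. So $T$ has at most $2(5p+33q+38)$ orbits of edges.
\end{proof}

\section{Coends and crossing over VPC groups}\label{coends}

In this section $G$ is finitely generated and is not VPC. All the subgroups $H$, $K$ and $L$ are VPC, and so have infinite index in $G$.

The components of $G-N_r(H)$ fall into finitely many $H$-orbits. Each is almost invariant, possibly trivially, over its stabiliser in $H$. We call the $H$-infinite ones \emph{$H$-components}. A set with $H$-finite coboundary differs by an $H$-finite set from a union of $H$-components, for any large $r$.

The number of \emph{coends} of $H$ is the supremum over $r$ of the number of $H$-components. Equivalently, it is the supremum of the sizes of families of disjoint $H$-infinite sets with $H$-finite coboundaries. It depends only on the commensurability class of $H$.

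Kropholler and Roller \cite[Theorem 1.3]{KR} proved that a finitely generated subgroup of infinite index in its commensuriser has $1$, $2$ or infinitely many coends. They also proved that if it has two, then one of its subgroups of finite index is normal, with quotient $\Z$, in a subgroup of finite index in $G$. As $G$ is not VPC, this gives the following.

\begin{lemma}\label{KR}
If $H$ has infinite index in its commensuriser, then $H$ has one coend or infinitely many.
\end{lemma}

Let $Y$ be almost invariant over $K$, and let $L=H\cap K$. The set $H\cap Y$ is almost invariant in $H$ over $L$, possibly trivially. For each $x\in G$, it differs from $\{k\in H:kx\in Y\}$ by an $L$-finite set. We call $H$ \emph{elliptic for $Y$} if one side of $Y$ meets $H$ in an $L$-finite set. The same side then meets each $N_r(H)$ in an $L$-finite set. Otherwise $H$ is \emph{hyperbolic for $Y$}. The next lemma is well known.

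\begin{lemma}\label{hyperbolic}
If $H$ is hyperbolic for $Y$, there is a subgroup $H'$ of finite index in $H$ and an epimorphism $\chi:H'\to\Z$ whose kernel is commensurable with $L$. Further, for each $x\in G$, we have $kx\in Y$ when $\chi(k)\gg0$, and $kx\in Y^*$ when $\chi(k)\ll0$.
\end{lemma}

\begin{proof}
We find $\chi$ by induction on the length of $H$, using only that $L\backslash H$ has a nontrivial almost invariant subset $A$. Let $V$ be an infinite free abelian normal subgroup of $H$. If $L\cap V$ has finite index in $V$, then $L$ contains some $mV$, and we pass to $H/mV$.

Otherwise the $V$-orbits in $L\backslash H$ are infinite, and all but finitely many of them lie in $A$ or in its complement. Those which $A$ divides into two infinite sets form a finite $H$-invariant family. If this family were empty, the orbits almost contained in $A$ would form an invariant family, and $A$ would be trivial. As $H$ is transitive on the orbits, it follows that $LV$ has finite index in $H$ and that $V/(V\cap L)$ has rank one. The kernel $L'$ of the action of $L$ on $V/(V\cap L)$ has finite index in $L$, and is normal in $H'=L'V$ with quotient $V/(V\cap L)$. This gives $\chi$.

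Some subgroup of finite index in $L\cap\ker\chi$ is normal in $H'$, and the quotient has two ends. The last statement follows, after choosing the sign of $\chi$.
\end{proof}

In particular, $H'$ commensurises $L$, and the length of $L$ is one less than that of $H$.

\begin{lemma}\label{facts}
Let $L$ be a subgroup of $H$.
\begin{enumerate}
\item Of any family of disjoint almost invariant sets over $L$, at most two meet $H$ in an $L$-infinite set.
\item If $L$ has infinite index in $H$ and has at least two coends, then $H$ has infinitely many coends.
\item Any $l\ge2$ distinct $H$-components of $G-N_r(H)$ are contained in $l$ disjoint almost invariant sets over a subgroup of finite index in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If two of them do, Lemma \ref{hyperbolic} shows that $L\backslash H$ has exactly two ends.

2) Let $Z$ be one of at least two $L$-components. Both $Z$ and $Z^*$ contain arbitrarily large balls, so for large $r$ each contains an $H$-component. If $H$ has finitely many coends, a subgroup $H'$ of finite index preserves both of these components. Every $H'$-translate of a path joining them meets $\delta Z$. So $H'$ is $L$-finite, a contradiction.

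3) The stabilisers of the components are separable in $H$. So there is a normal subgroup $H'$ of finite index under which the given components lie in distinct orbits. Take the unions of these orbits.
\end{proof}

\begin{proposition}\label{crossing}
Let $X$ and $Y$ be almost invariant sets over $H$ and $K$ which cross, and let $L=H\cap K$.
\begin{enumerate}
\item If $L$ has one coend, then $H$ is hyperbolic for $Y$, $K$ is hyperbolic for $X$, and $H$ and $K$ each have exactly two coends.
\item If $H$ has exactly two coends, then $L$ has one coend.
\end{enumerate}
\end{proposition}

\begin{proof}
1) If both groups are elliptic, we can assume that $Y\cap\partial X$ and $X\cap\partial Y$ are $L$-finite. Then $X\cap Y$ has $L$-finite coboundary, and both it and its complement are $L$-infinite. This is impossible. By symmetry, we can assume that $H$ is hyperbolic for $Y$. Take $\chi:H'\to\Z$ as in Lemma \ref{hyperbolic}.

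We claim that every $H$-component $W$ meets $\partial Y$ in an $L$-infinite set. Some $k\in H'$ with $\chi(k)>0$ preserves $W$, as otherwise $\delta W$ would be $L$-finite, while $W$ and $W^*\supset H$ are $L$-infinite. Suppose that $W\cap\partial Y$ is $L$-finite. Then so is $W\cap k\partial Y$, as $k$ commensurises $L$. Also $(Y+kY)\cap\partial W$ is $L$-finite, by Lemma \ref{hyperbolic}. Hence $W\cap(Y+kY)$ has $L$-finite coboundary. It misses $H$, so it is $L$-finite, and lies in some $N_s(H)$. But if $x\in W-N_s(H)$, the sequence $k^jx$ stays in $W-N_s(H)$ and passes from $Y^*$ to $Y$, so it meets $Y+kY$. This proves the claim.

Each of $X$ and $X^*$ contains an $H$-component, so the claim shows that $K$ is hyperbolic for $X$. Let $\psi:K'\to\Z$ be the corresponding epimorphism. Choose a finite connected subgraph $\Omega$ with $\partial Y\subset K'\Omega$ which contains $1$, generators of $\ker\psi$, and an element of $\psi^{-1}(1)$. The sets $\{\psi\ge j\}\Omega$ and $\{\psi\le-j\}\Omega$ are connected, and they cover all but an $L$-finite subset of $\partial Y$. Given $r$, they miss $N_r(H)$ when $j$ is large. By the claim, there are at most two $H$-components. So $H$ has two coends, and by symmetry so has $K$.

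2) Otherwise $L$ has finite index in $H$, by Lemma \ref{facts}. By Lemmas \ref{KR} and \ref{hyperbolic}, $K$ is then elliptic for $X$, so we can assume that $X\cap\partial Y$ is $L$-finite. Now $X\cap Y$, $X\cap Y^*$ and $X^*$ are disjoint $H$-infinite sets with $H$-finite coboundaries, a contradiction.
\end{proof}

Consider a CCC of sets over VPC groups. It is \emph{isolated} if it consists of one wall. Otherwise we call it \emph{planar} if one of its sets is over a group with exactly two coends. By the proposition, part 1) then applies to every crossing pair in it. In a CCC which is not planar, every crossing pair has $H\cap K$ with at least two coends.

\section{Vertices of VPC-by-Fuchsian type}\label{fuchsian}

In this section and the next, $G$ is finitely presented and is not VPC. We fix $0\le n\le\infty$, and $\F_{\le n}$ denotes the family of all almost invariant sets over VPC subgroups of length at most $n$. Theorem \ref{existence} applies to it.

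As in \cite{SS}, a vertex is of \emph{VPC-by-Fuchsian type} if its group maps with VPC kernel onto the group of a compact $2$-orbifold, neither finite nor two-ended, and the incident edges correspond bijectively to the conjugacy classes of peripheral subgroups and carry their pre-images.

\begin{proposition}\label{planar}
A planar CCC $C$ of $\F_{\le n}$ determines a vertex of VPC-by-Fuchsian type.
\end{proposition}

\begin{proof}
By Proposition \ref{crossing}, all sets in $C$ are over groups of one length $m\ge1$, with two coends. Such groups have finite index in their commensurisers, by Lemma \ref{KR}.

If $C$ is the only CCC, then $G$ has no almost invariant set over a VPC group of length less than $m$. So \cite[Theorem 12.3]{SS}, recalled in the introduction, applies with a single vertex. The isolated and commensuriser types are excluded since $G$ is not VPC, and the result follows.

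We now assume that there are other CCC's, and we use standard sets and the complex $\Lambda$. Let $G_C$ be the stabiliser of $C$.

\medskip
\emph{Step 1: the fibre.} Let $X\in C$, over $H$, cross $Y$ and $Y'$, over $K$ and $K'$. We claim that $L=H\cap K$ and $L'=H\cap K'$ are commensurable.

Suppose not. Both have length $m-1$, so there is $k\in L'$ such that $k^j$ passes from $Y^*$ to $Y$ as in Lemma \ref{hyperbolic}. No nontrivial power of $k$ is in $K$. Thus $K'$ is hyperbolic for $Y$, and $L''=K\cap K'$ has length $m-1$. After taking a power, $k$ commensurises both $L$ and $L''$. These two groups are not commensurable, for otherwise $L$ would be virtually contained in $H\cap K'=L'$. The group $K\cap kKk^{-1}$ virtually contains both, so it has length $m$. Hence $k$ commensurises $K$, which is a contradiction.

So the intersections arising from crossing pairs in $C$ are all commensurable with one group $F$. It has one coend and is commensurised by $G_C$. Distinct walls of $C$ are over incommensurable groups, as these groups have only two coends. So the intersection of their groups is commensurable with $F$, whether or not the walls cross.

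\medskip
\emph{Step 2: a cyclic order.} For $X\in C$ over $H$, we have $\chi:H'\to\Z$ with kernel commensurable with $F$. We call the two directions $\chi\to\pm\infty$ the \emph{ends} of the wall of $X$. Let $Y$ be any other wall of $C$. Each end of $X$ lies on a definite side of $Y$, in the sense that for every $x\in G$, the point $kx$ is on that side as $k$ tends to the end. If $X$ crosses $Y$, its two ends lie on opposite sides.

Let $\mathcal D$ be a finite cross-connected set of at least two walls of $C$. A \emph{region} is an intersection of one side of each wall of $\mathcal D$. Define a graph $\Theta$ whose vertices are the $F$-infinite regions and whose edges are the ends of the walls of $\mathcal D$. An end $\xi$ of $X$ joins the two regions which are on opposite sides of $X$, and on the same side as $\xi$ of every other wall. Both regions are $H$-infinite. Apart from an $F$-finite set, each edge of $\Lambda$ between distinct regions joins the endpoints of an edge of $\Theta$.

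We claim that $\Theta$ is a circuit. It is connected, since the union of the regions in a component has $F$-finite coboundary and $F$ has one coend. Suppose that a region $R\subset X$ is incident only to one end of $X$. Then $\delta R$ is $H$-finite, and $X-R$ contains a region incident to the other end. So $R$, $X-R$ and $X^*$ give three coends of $H$, which is impossible. Thus $\Theta$ has no vertex of valence one, and so it contains a circuit.

This circuit contains both ends of a wall or neither. If it contains those of $X$, and $Y$ crosses $X$, then it visits both sides of $Y$, and so contains the ends of $Y$. Hence it is the whole of $\Theta$, as claimed.

When $\mathcal D$ is enlarged, the new circuit maps onto the old one by collapsing the new edges. Each part of $C$ is $F$-infinite and so lies in a vertex of $\Theta$. Distinct parts lie in distinct vertices when $\mathcal D$ is large. We obtain a cyclic order, preserved by $G_C$ up to reversal, on the countable set consisting of all ends and all parts of $C$.

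On any arc between two ends there is a part, and on any arc between two parts there is an end. There is also an end on any arc between an end of $X$ and a part. For otherwise the part would be adjacent to that end, and so would be preserved by $H'$. This is impossible, as each $H'$-orbit in $G$ meets both sides of a wall crossing $X$.

So the cyclic order is dense. Its completion is a circle $\Sigma$, in which both the ends and the parts are dense. We fix a metric on $\Sigma$.

\medskip
\emph{Step 3: the action on the circle.} Let $J$ be the kernel of the action of $G_C$ on $\Sigma$, and let $\Phi=G_C/J$. As $J$ fixes two crossing walls, it commensurises their groups, and so is virtually contained in $F$. Conversely, $\ker\chi$ preserves $X$ and its ends, and has finite orbits on the set of all ends. So it acts trivially on $\Sigma$. Thus $J$ is commensurable with $F$, and is VPC.

Let $\Delta$ be the connected graph whose vertices are the parts of $C$, two parts being adjacent if an edge of $\Lambda$ joins them. By the count of pieces in section \ref{tracks}, $\Phi$ has finitely many orbits of edges in $\Delta$.

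Given two disjoint closed arcs of $\Sigma$, choose $\mathcal D$ with at least two ends in each gap between them. Step 2 shows that the edges of $\Lambda$ joining parts in one arc to parts in the other form a $J$-finite set. It follows that each edge of $\Delta$ comes from a $J$-finite set of edges of $\Lambda$, and has finite stabiliser in $\Phi$. It also follows that
\begin{equation}\label{null}
\text{for each $\varepsilon>0$, only finitely many edges of $\Delta$ have endpoints $\ge\varepsilon$ apart.}
\end{equation}

Let $\gamma_i$ be distinct elements of $\Phi$. By (\ref{null}) and the connectedness of $\Delta$, we can pass to a subsequence so that $\gamma_ib$ tends to one point $a$ for every part $b$. Fix $z\ne a$, and arrange that $\gamma_i^{-1}z$ tends to some $a'$. A compact subset of $\Sigma-\{a'\}$ lies in a closed arc $I\subset\Sigma-\{a'\}$ whose endpoints are parts. For large $i$, the arc $\gamma_iI$ misses $z$, and its endpoints tend to $a$. So $\gamma_iI$ tends to $a$.

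Thus $\Phi$ is a convergence group on the circle. By Tukia \cite{Tu}, Gabai \cite{Ga}, and Casson and Jungreis \cite{CJ}, the action is conjugate to that of a discrete group of isometries of $\mathbb H^2$. Each end is fixed by an element of infinite order, so the limit set is $\Sigma$. The vertex stabilisers of $\Delta$ are virtually cyclic, so $\Phi$ is finitely generated. Hence $\Phi$ has finite covolume.

\medskip
\emph{Step 4: the parts are the parabolic points.} If a part $b$ had finite stabiliser in $\Phi$, it would have finite valence in $\Delta$, and hence $F$-finite coboundary in $\Lambda$. This is impossible, as $F$ has one coend. So some $\gamma$ of infinite order fixes $b$. If $b'$ is adjacent to $b$, then (\ref{null}) gives $\gamma^jb'\to b$ as $j\to\pm\infty$. So $\gamma$ is parabolic.

Conversely, suppose that a parabolic point $z$ is not a part. Draw the edges of $\Delta$ as geodesics in $\mathbb H^2$. They form finitely many orbits and end at parabolic points outside the orbit of $z$. So they miss small enough horoballs at $z$ and at a translate $z'\ne z$. By (\ref{null}), only finitely many of them cross the geodesic $zz'$. The union of the parts in one arc of $\Sigma-\{z,z'\}$ then has $F$-finite coboundary, and both it and its complement are $F$-infinite. This is again impossible.

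The parts of $C$ correspond to the edges of $T$ at $C$. So removing the cusps from $\Phi\backslash\mathbb H^2$ gives the required compact orbifold.
\end{proof}

\section{Canonical decompositions over VPC groups of all lengths}\label{alllengths}

Let $\B$ be the set of VPC subgroups of $G$ of length at most $n$ which have at least four coends.

\begin{definition}
Let $H,K\in\B$ and $L=H\cap K$. Then $H$ and $K$ are \emph{linked} if there is an $L$-infinite set $Z\subset G$ such that $\delta Z$, $Z\cap H$ and $Z\cap K$ are all $L$-finite. A \emph{cluster} is a class of the equivalence relation on $\B$ generated by linking.
\end{definition}

Informally, $H$ and $K$ are linked if some coend of $H\cap K$ is occupied by neither of them. Commensurable members of $\B$ are linked, by taking $Z=G$.

\begin{theorem}\label{structure}
Let $G$ be a finitely presented group which is not VPC, let $0\le n\le\infty$, and suppose that $\F_{\le n}$ is not empty. Then $\F_{\le n}$ has a regular neighbourhood, which is minimal and is invariant under all automorphisms of $G$. For each of its $V_0$-vertices $v$, one of the following holds:
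\begin{enumerate}
\item $v$ corresponds to an isolated CCC.
\item $v$ is of VPC-by-Fuchsian type.
\item $G(v)$ is the full stabiliser of a cluster under conjugation.
\end{enumerate}
The stabiliser of every cluster occurs, up to conjugacy, as a $V_0$-vertex group.
\end{theorem}

\begin{remark}
Suppose that $n$ is finite and that $G$ has no almost invariant set over a VPC group of length less than $n$. Then all such groups have one coend, so linked groups are commensurable. The stabiliser of a cluster is then a commensuriser, and the list above becomes that of \cite[Theorem 12.3]{SS}.
\end{remark}

For $H\in\B$, consider the almost invariant sets over subgroups commensurable with $H$. Call such a set \emph{central} if both it and its complement are disjoint unions of two such sets. Central sets exist by Lemma \ref{facts}.

As in \cite{GL1}, they all lie in one CCC. For if central sets $X=X_1\sqcup X_2$ and $X'=X_1'\sqcup X_2'$ have small intersection, then $X_1\cup X_1'$ crosses both. We denote this CCC by $c(H)$. It is neither isolated nor planar, and $c$ is $G$-equivariant.

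\begin{lemma}\label{linked}
If $H$ and $K$ are linked, then $c(H)=c(K)$.
\end{lemma}

\begin{proof}
Suppose not, so that the rays of section \ref{position} are available. Consider the $H$-components of $G-N_r(H)$ and the $K$-components of $G-N_s(K)$, for any $r$ and $s$ so large that there are at least four of each. By Lemma \ref{rays}, every ray ends in an $H$-component and in a $K$-component. Each of these components represents an element of $\F_{\le n}$, and so contains a ray.

We claim that there are an $H$-component $V$ and a $K$-component $W$ such that every ray ends in $V$ or in $W$. Choose $Y\in c(K)$ with $c(H)$ lying in $Y^*$, and let $V$ be the $H$-component in which some ray of $Y$ ends. Define $W$ symmetrically.

Suppose that a ray $\rho$ ends in neither. By part 3) of Lemma \ref{facts}, applied to four components, there is a central set $X'\in c(H)$ which contains the end of $\rho$ and misses $V$. Then $Y\not\le X'$, so $c(K)$ lies in $X'^*$ by (\ref{order}). Similarly, there is $Y'\in c(K)$ which contains the end of $\rho$, with $c(H)$ lying in $Y'^*$. By (\ref{order}), $X'\cap Y'$ is small. But it contains a ray, and this contradiction proves the claim.

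Let $L=H\cap K$. If $L$ had finite index in $H$, we could arrange that $N_r(H)\subset N_s(K)$. Then $W$ would lie in one component of $G-N_r(H)$, and at most two $H$-components would contain rays. So $L$ has infinite index in $H$, and likewise in $K$.

Let $Z$ link $H$ and $K$, and take $r$ and $s$ so large that $\partial Z\subset N_r(H)\cap N_s(K)$. Both $Z$ and $Z^*$ are $L$-infinite, so both contain $L$-components, and hence rays. So one of $V$ and $W$ is in $Z$ and the other is in $Z^*$. By symmetry, assume that $W\subset Z$. Then every $H$-component other than $V$ is in $Z$.

Let $V'$ be such a component. As $Z$ meets each $H$-finite set in an $L$-finite set, $\{k\in H:kV'\ne V\}$ is $L$-finite. It contains the stabiliser of $V'$, and its complement in $H$ is at most one coset of that stabiliser. So $H$ is covered by finitely many cosets of subgroups of infinite index. This contradicts Neumann's lemma \cite{Ne}.
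\end{proof}

\begin{lemma}\label{cluster}
If a CCC $C$ is neither isolated nor planar, then $c^{-1}(C)$ is a single cluster.
\end{lemma}

\begin{proof}
Let $X,Y\in C$ be crossing sets over $H$ and $K$. The group $L=H\cap K$ has at least two coends, and $H$ and $K$ have at least three.

Suppose first that $H,K\in\B$. We show that they are linked. If $H$ is elliptic for $Y$ and $K$ is elliptic for $X$, one of the corners serves as $Z$, as in the proof of Proposition \ref{crossing}. Otherwise $L$ has infinitely many coends, by Lemmas \ref{KR} and \ref{hyperbolic}. By Lemma \ref{facts}, there are five disjoint almost invariant sets over a subgroup of finite index in $L$, and one of them meets both $H$ and $K$ in $L$-finite sets.

Suppose next that $H$ has exactly three coends. By Lemma \ref{facts}, $L$ has finite index in $H$. It has infinite index in $K$, as otherwise the four corners would give four coends of $H$. So $K\in\B$, by the same lemma.

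In this case, let $X$ also cross a set over $K'$. We show that $K$ and $K'$ are linked. Take three disjoint almost invariant sets over a subgroup of finite index in $H\cap K\cap K'$. By Lemmas \ref{KR} and \ref{hyperbolic}, $K$ and $K'$ are elliptic for each of them. So each of $K$ and $K'$ meets at most one of the three in an $H$-infinite set, and a remaining one links $K$ and $K'$.

Following chains of crossings, we conclude that the members of $\B$ over which there is a set in $C$ form a nonempty subset of one cluster. In view of Lemma \ref{linked}, it remains to show that $c(H)=C$ when $H\in\B$ and $X$, $Y$ are as above.

This is clear if $X$ is central. Otherwise we can assume that $X$ is not a disjoint union of two almost invariant sets over subgroups commensurable with $H$. Then $X^*$ is a disjoint union of three such sets $X_1$, $X_2$ and $X_3$, and $X\cup X_1$ and $X\cup X_2$ are central. If $c(H)\ne C$, we can assume that $c(H)$ lies in $Y^*$. By (\ref{order}), $Y$ is then almost contained in one side of each of these two central sets. Hence it is almost contained in one of $X$, $X_1$, $X_2$ and $X_3$, so it does not cross $X$. This is a contradiction.
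\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Existence and minimality follow from Theorem \ref{existence}, and automorphisms of $G$ preserve $\F_{\le n}$. Planar CCC's give case 2), by Proposition \ref{planar}. By the last two lemmas, $c$ induces a $G$-equivariant bijection from the clusters to the CCC's which are neither isolated nor planar. So corresponding stabilisers are equal.
\end{proof}

\section{Some examples}\label{examples}

The first example shows that commensurisers do not suffice in Theorem \ref{structure}.

\begin{example}\label{raag}
Let $G=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$ and $n=2$. As $G$ splits over $\langle b\rangle$ and over $\langle c\rangle$, these groups have infinitely many coends by Lemma \ref{KR}. By Lemma \ref{facts}, so has $\langle b,c\rangle$, and it is linked to each of them. Their cluster is preserved by the centralisers of $b$ and $c$, which generate $G$. So the regular neighbourhood is a single vertex.

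However, $G$ acts acylindrically on the tree of the splitting $\langle a,b,c\rangle*_{\langle b,c\rangle}\langle b,c,d\rangle$, and this tree is not a line. So $G$ commensurises no infinite VPC subgroup. It is one-ended, and it is not finite-by-Fuchsian.
\end{example}

The other two examples use Kazhdan's property (T) in the following standard way. Let $R\le G$ have property (T), and let $X$ be almost invariant over $H$. By the fixed point property for affine isometric actions, the characteristic function of $H\backslash X$ differs by an element of $\ell^2(H\backslash G)$ from an $R$-invariant function $f$. The pre-image in $G$ of $\{f>1/2\}$ is then a set $X_R=HX_RR$ such that $X+X_R$ is $H$-finite. In particular, a VPC subgroup of $R$ is elliptic for every almost invariant set.

The next construction is modelled on Dunwoody's inaccessible group \cite{D2}.

\begin{example}\label{fg}
\emph{There is a one-ended, finitely generated group in which the family of all almost invariant sets over two-ended subgroups has no regular neighbourhood.}

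The group $R=SL_5(\Z)$ has property (T). It is generated by the elementary matrix $a=I+E_{12}$ and the cyclic permutation matrix $\sigma$ of order $5$. The matrix $b=\sigma+\sigma^{-1}-I$ commutes with $\sigma$. Its eigenvalues are $1$ and $(-3\pm\sqrt5)/2$, the latter each occurring twice. So $b\in R$, and no nontrivial power of $b$ is conjugate to a power of $a$.

For $i\ge1$, let $R_i$ be a copy of $R$, with elements $a_i$, $b_i$ and $\sigma_i$. Put
\[
E_i=\langle\sigma_1\rangle\times\dots\times\langle\sigma_i\rangle,\qquad Q_i=E_{i-1}\times R_i,\qquad K_i=E_i\times\Z,
\]
where $E_0$ is trivial. Embed $K_i$ in $Q_i$ as $E_i\times\langle b_i\rangle$, and in $Q_{i+1}$ as $E_i\times\langle a_{i+1}\rangle$. Identify $E=\bigcup E_i$ with the base group of the wreath product $M=\Z_5\wr\Z$, and let
\[
G=(Q_1*_{K_1}Q_2*_{K_2}\cdots)*_EM.
\]

The group $G$ is generated by $M$ and $a_1$, because $a_{i+1}=b_i\in\langle a_i,\sigma_i\rangle$. In an action on a tree with finite edge groups, each of the one-ended groups $Q_i$ and $M$ fixes a vertex. These vertices coincide, as the amalgamated subgroups are infinite. So $G$ is one-ended.

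For each $m$, we have $E\subset\langle Q_{m+1},Q_{m+2},\dots\rangle$. Thus $G$ is the fundamental group of a segment of groups with edge groups $K_1,\dots,K_m$, whose first $m$ vertex groups are $Q_1,\dots,Q_m$. If $i<j\le m$, then $K_i$ is not commensurable with a conjugate of $K_j$. For otherwise an element of infinite order would fix two adjacent edges of the tree, of types $K_{l-1}$ and $K_l$ for some $l$. Nontrivial powers of $a$ and $b$ would then be conjugate in $R$.

Let $X_i$ be associated to the splitting over $K_i$. As $K_i\le Q_i$ is elliptic for every almost invariant set, the CCC of $X_i$ is not planar. Finite subgroups of $G$ have one coend. So crossing sets in this CCC are over groups with infinite intersection, and all its sets are over groups commensurable with $K_i$. Hence there are infinitely many orbits of CCC's, and $P$ is not discrete by Proposition \ref{criterion}.
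\end{example}

\begin{example}\label{rf}
\emph{Theorem \ref{existence} is false if the members of $\A$ are only assumed to be finitely generated and residually finite.}

Let $D_0$ and $D$ be copies of Higman's infinite, finitely presented group with no proper subgroup of finite index \cite{Hi}. Put $Q=D_0*D*\langle x\rangle$ and
\[
Q_i=\langle D_0,\,xDx^{-1},\dots,x^iDx^{-i}\rangle\qquad(i\ge0).
\]
No $Q_i$ has a proper subgroup of finite index. The kernel of $Q\to\langle x\rangle$ is the free product of all the $x^jD_0x^{-j}$ and $x^jDx^{-j}$, and $Q_i$ is the product of some of these factors. Hence $gD_0g^{-1}\cap Q_i\ne1$ implies $g\in Q_i$.

By Wise's version of the Rips construction \cite{Wi}, a finitely presented, residually finite group $\widetilde Q$ maps onto $Q$ with finitely generated kernel. Let $H_i$ be the pre-image of $Q_i$. It is finitely generated and residually finite.

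Next we embed $\widetilde Q$ almost malnormally in a finitely presented group $B$ with property (T). Let $W$ be an infinite torsion-free hyperbolic group with property (T). Osin's theorem \cite[Theorem 2.4]{Os}, applied to $\widetilde Q*W$ and the suitable subgroup $W$, gives a quotient $B$ of $W$ which contains $\widetilde Q$ and is hyperbolic relative to it. This has the required properties. We now have the following facts.
\begin{enumerate}
\item[(a)] If $g\in B$ and $gH_0g^{-1}$ is virtually contained in $H_i$, then $g\in H_i$.
\item[(b)] Every subgroup of finite index in $H_i$ is transitive on $H_i/H_0$.
\end{enumerate}

Let $G=B*_{H_0}B'$ be the double of $B$, which is finitely presented. Let $\A$ consist of the conjugates of the subgroups of finite index in the $H_i$.

Suppose that $X$ is almost invariant over a subgroup $H$ of finite index in $H_i$. The sets $X_B$ and $X_{B'}$ define an $H$-invariant two-colouring of the vertices of the Bass--Serre tree. If the ends of an edge $gH_0$ have different colours, then $gH_0\subset X_B+X_{B'}$ is $H$-finite. So $gH_0g^{-1}$ is virtually contained in $H_i$, and virtually fixes the vertex $B$. By (a) with $i=0$, it does not virtually fix any adjacent edge. Hence $g\in B$, and then $g\in H_i$ by (a).

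By (b), the edges whose ends have different colours are therefore exactly those of $H_i/H_0$. So there is only one wall over subgroups of finite index in $H_i$. It must be the wall of the splitting $G=B*_{H_i}(H_i*_{H_0}B')$.

For $i<j$, these splittings have the common refinement $B*_{H_j}H_j*_{H_i}(H_i*_{H_0}B')$. So no two walls of $\F$ cross. Finally, if $gH_jg^{-1}$ is commensurable with $H_i$, the argument above gives $g\in H_i$, and hence $i=j$. Thus there are infinitely many orbits of CCC's, and $P$ is not discrete.
\end{example}

\section{Extensions}\label{extensions}

Simple connectivity of $\Lambda$ was used only through the vanishing of $H^1(\Lambda;\Z_2)$. So the existence statement of Theorem \ref{existence} holds for almost finitely presented groups, with the same proof.

Two natural families are not covered by our arguments. The first is the family of almost invariant sets over all slender subgroups, since slender groups need not be subgroup separable. The second consists of those sets over VPC groups which cross no set over a shorter VPC group, as in sections 13 and 14 of \cite{SS}. The set $Y$ constructed in Lemma \ref{five} need not inherit this condition. We do not know whether either family always has a regular neighbourhood.

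\end{document}
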